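\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}

\title[Linear hypergraphs with a zero close to the origin]{A short proof that independence polynomials of linear hypergraphs can vanish close to the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that, for $k\geq 3$, the independence polynomial of a $k$-uniform linear hypergraph with maximum degree $\Delta$ can have a real zero within distance $6k\log\Delta/\Delta$ of the origin. We give a simpler proof, which consists of gluing two copies of a hypergraph at a vertex and applying inclusion--exclusion. It replaces $6k$ by $2k$ and also yields examples of arbitrarily large girth.
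\end{abstract}

\maketitle

\section{Introduction}

A \textbf{hypergraph} $G=(V,E)$ consists of a finite vertex set $V$ and a family $E$ of nonempty subsets of $V$, called edges. It is \textbf{$k$-uniform} when all edges have $k$ elements, and \textbf{linear} when no two edges have more than one common vertex. The \textbf{degree} of a vertex counts the edges through it. A subset of $V$ is \textbf{independent} when no edge lies inside it, and the \textbf{independence polynomial} of $G$ is
\[
Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}.
\]
The distance from the origin to the nearest zero of $Z_G$ matters for the Lov\'asz local lemma, for cluster expansions and for approximate counting; see \cite{GMPST,SS}.

For graphs with maximum degree $\Delta$, the largest zero-free disk about the origin has radius $(\Delta-1)^{\Delta-1}/\Delta^{\Delta}\sim 1/(e\Delta)$, by a theorem of Shearer \cite{Shearer}. Galvin, McKinley, Perkins, Sarantis and Tetali \cite{GMPST} obtained almost the same radius for all hypergraphs, and Bencs and Buys \cite{BB} obtained exactly the same radius. For uniform linear hypergraphs a much larger disk was predicted in \cite{GMPST}, where the prediction was also confirmed for hypertrees.

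\begin{conjecture}[{\cite[Conjecture 3]{GMPST}}]\label{conj:linear}
Given $k\geq 2$, there is $C_k>0$ such that $Z_G$ has no zero of modulus at most $C_k\Delta^{-1/(k-1)}$ whenever $G$ is $k$-uniform and linear with maximum degree $\Delta$.
\end{conjecture}

Zhang \cite{Zhang} refuted this for every $k\geq 3$. For each $\Delta>100k^2$ he found such a hypergraph with a zero in $[-6k\log\Delta/\Delta,0]$, where $\log$ is the natural logarithm. We give a short proof of the following slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $k\geq 3$ and $\Delta\geq 4k^2$ be integers. Then some $k$-uniform linear hypergraph $G$ with maximum degree $\Delta$ has $Z_G(\lambda)=0$ for a real number $\lambda$ with
\[
-\frac{2k\log\Delta}{\Delta}\leq\lambda<0.
\]
\end{theorem}

Zhang's proof, the only earlier one we know of, inserts a new vertex into each edge of a $(k-1)$-uniform hypergraph $H$. It writes the resulting polynomial as a sum over the subsets of $V(H)$ and shows that one term outweighs all the others. For this, $H$ must satisfy an expansion inequality, must have few vertices (which is arranged by a construction modulo a prime), and must be modified to have odd order.

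We keep Zhang's operation on $H$, and his idea that the independent set $V(H)$ is responsible for the zero. The rest is replaced by one observation: if independence polynomials stay positive at a point of $(-1,0)$, then adding a vertex can at most double their value there. The formula for the polynomial, the estimate of its terms and the three conditions on $H$ all become unnecessary, and an ordinary grid can serve as $H$. Bounds on the effect of a single vertex are the usual way to prove zero-freeness \cite{GMPST,SS,Shearer}; here we deduce such a bound from zero-freeness. In exchange for the simplification, we show only that some member of an explicit finite family has the required zero, whereas Zhang names a single hypergraph, of size polynomial in $\Delta$.

\section{The Counterexample}

Throughout this section, $x$ is a number in $(0,1)$. We give each vertex set $I$ the \textbf{weight} $(-x)^{|I|}$ and write $z(G)=Z_G(-x)$ for the total weight of the independent sets of $G$. Deleting a vertex $v$ also deletes the edges through it, and the result is denoted by $G-v$.

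\begin{definition}
The \textbf{double} $D_v(G)$ of a hypergraph $G$ at a vertex $v$ is the union of two copies of $G$ that share $v$ and are otherwise disjoint.

Given a hypergraph $H=(V,E)$, form $S_H$ as in \cite{Zhang} by inserting a new vertex into each edge, a different one for each edge. For $U\subseteq V$, let $G_U$ be obtained from $S_H$ by deleting the vertices of $V\setminus U$; all the new vertices are kept. Let $\cF(H)$ be the family of all the hypergraphs $G_U$ and $D_v(G_U)$, where $U\subseteq V$ and $v\in U$.
\end{definition}

\begin{proposition}\label{prop:basic}
If $H$ is $(k-1)$-uniform and linear with maximum degree $d\geq 1$, then all members of $\cF(H)$ are $k$-uniform and linear with maximum degree at most $2d$.
\end{proposition}

\begin{proof}
The new vertices have degree one, so $S_H$ is $k$-uniform and linear with maximum degree $d$. Deleting vertices and doubling preserve uniformity and linearity, and the only degree that can increase is that of the shared vertex, which doubles.
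\end{proof}

The first of our two lemmas is the observation from the introduction. It rests on the standard way of computing $Z_G$ at a cut vertex.

\begin{lemma}\label{lem:double}
If $z(G-v)>0$ and $z(D_v(G))>0$, then $z(G)\leq 2z(G-v)$.
\end{lemma}

\begin{proof}
Write $z(G)=a+b$, where $a=z(G-v)$ and $b$ is the total weight of the independent sets containing $v$. An independent set of $D_v(G)$ is a pair of independent sets of $G$ that both avoid $v$ or both contain $v$. In the second case the factor $-x$ for $v$ is counted only once, so
\[
0<z(D_v(G))=a^2-\frac{b^2}{x}.
\]
Hence $b^2<a^2$. As $a>0$, this gives $a+b\leq 2a$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $H=(V,E)$ have $n\geq 1$ vertices and $m$ edges. If $z(G)>0$ for every $G\in\cF(H)$, then $x\leq 3(1-x)^{m/n}$.
\end{lemma}

\begin{proof}
The hypergraph $G_\emptyset$ consists of $m$ isolated vertices. Adding the vertices of $U$ one at a time and applying Lemma~\ref{lem:double}, we get
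\[
0<z(G_U)\leq 2^{|U|}(1-x)^m\qquad\text{for all }U\subseteq V.
\]
Now $z(G_U)$ is the total weight of the independent sets $I$ of $S_H$ with $I\cap V\subseteq U$. By inclusion--exclusion, $\sum_{U\subseteq V}(-1)^{n-|U|}z(G_U)$ is therefore the total weight of those that contain $V$. The only such set is $V$ itself, since adding any new vertex to $V$ completes an edge. Thus
\[
x^n=\Bigl|\sum_{U\subseteq V}(-1)^{n-|U|}z(G_U)\Bigr|\leq\sum_{U\subseteq V}2^{|U|}(1-x)^m=3^n(1-x)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x=2k\log\Delta/\Delta$ and $d=\lfloor\Delta/2\rfloor$, and note that $x\leq\log\Delta/\sqrt{\Delta}<1$. Let $H$ be the grid $\{1,\dots,k-1\}^d$, with the axis-parallel lines as edges. It is $(k-1)$-uniform, linear and $d$-regular, so
\[
\frac mn=\frac{d}{k-1}\geq\frac{\Delta-1}{2(k-1)}\geq\frac{\Delta}{2k},
\qquad\text{and hence}\qquad
3(1-x)^{m/n}\leq 3e^{-x\Delta/(2k)}=\frac{3}{\Delta}<x.
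\]
By Lemma~\ref{lem:density}, some $G\in\cF(H)$ has $Z_G(-x)\leq 0$. Since $Z_G(0)=1$, the polynomial $Z_G$ has a zero in $[-x,0)$.

By Proposition~\ref{prop:basic}, $G$ is $k$-uniform and linear with maximum degree at most $\Delta$. To make the maximum degree exactly $\Delta$, add a disjoint star of $\Delta$ edges of size $k$ that meet only in its center. The independence polynomial is multiplicative over disjoint unions, so the zero remains.
\end{proof}

\begin{remark}
The hypergraph in Theorem~\ref{thm:main} can be chosen to have girth at least any given $g\geq 3$, where the girth is the least length of a Berge cycle. Indeed, the proof used only that $H$ is $(k-1)$-uniform, linear and $d$-regular. For all $r,d\geq 2$ there is a finite $r$-uniform $d$-regular hypergraph of girth at least $g$, and it is necessarily linear; see \cite{ES} for $r=2$ and \cite[Section 2]{EL} for $r\geq 3$. Take this as $H$, with $r=k-1$. Inserting vertices of degree one, deleting vertices, doubling and adding a disjoint star never decrease the girth. So Conjecture~\ref{conj:linear}, although true for hypertrees, remains false for $k\geq 3$ under any fixed lower bound on the girth.
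\end{remark}

\begin{thebibliography}{9}

\bibitem{BB}
F.~Bencs and P.~Buys, \emph{Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs}, Random Structures Algorithms (2025); arXiv:2306.00122.

\bibitem{EL}
D.~Ellis and N.~Linial, \emph{On regular hypergraphs of high girth}, Electron. J. Combin. \textbf{21} (2014), no.~1, Paper 1.54.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{GMPST}
D.~Galvin, G.~McKinley, W.~Perkins, M.~Sarantis and P.~Tetali, \emph{On the zeroes of hypergraph independence polynomials}, Combin. Probab. Comput. \textbf{33} (2024), 65--84.

\bibitem{SS}
A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

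\bibitem{Shearer}
J.~B. Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem{Zhang}
S.~Zhang, \emph{Hypergraph independence polynomials with a zero close to the origin}, arXiv:2305.17822 (2023).

\end{thebibliography}

\end{document}
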